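\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\RC}{\mathsf{RC}}
\newcommand{\PID}{\mathsf{PID}}
\newcommand{\OGA}{\mathsf{OGA}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
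\newcommand{\dom}{\operatorname{dom}}

\title{Rado's Conjecture, Suslin's Hypothesis and Whitehead's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honzik has asked whether Rado's Conjecture, $\RC$, is compatible with Suslin's Hypothesis, with Baumgartner's Axiom, and with the existence of a non-free Whitehead group of size $\aleph_1$. I show that the answers are yes, yes and no. In the first half of the paper I isolate a class of proper forcing notions whose iterations never specialize a non-special tree. Relative to a supercompact cardinal, this gives a model in which $\RC$, the P-ideal dichotomy, the open graph axiom and Baumgartner's Axiom all hold, as well as a model of $\RC$ and the P-ideal dichotomy with $\CH$. In the second half I show that under $\RC$ every non-special tree of height $\omega_1$ has a non-special subtree with at most one node on each level. As applications, $\RC$ implies that there is a non-special Aronszajn tree and that every Whitehead group of size $\aleph_1$ is free.
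\end{abstract}

\maketitle

\section{Introduction}

Rado's Conjecture, in Todor\v{c}evi\'c's formulation, states that every non-special tree has a non-special subtree of size $\aleph_1$. Todor\v{c}evi\'c proved its consistency in \cite{Tod83}, and showed in \cite{Tod93} that it shares many consequences with strong forcing axioms, including $2^{\aleph_0}\le\aleph_2$ and the singular cardinal hypothesis. Nevertheless it contradicts $\MA_{\aleph_1}$, which specializes every tree of size $\aleph_1$ with no uncountable branch \cite{BMR}. So $\RC$ is a rival to the forcing axioms, and one would like to know how much of their influence on $\omega_1$ it can tolerate.

The difficulty has been a shortage of models. The ones listed in \cite{Hon26} are the L\'evy collapse, the Mitchell collapse (see \cite{Zha}) and Honzik's version of the latter with random reals. In all three there is a Suslin tree and Baumgartner's Axiom fails. The following problem was posed in \cite{Hon25} and again in \cite{Hon26}.

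\begin{question}[Honzik]
Is $\RC+2^{\aleph_0}=\aleph_2$ consistent with Suslin's Hypothesis, $\SH$? With Baumgartner's Axiom, $\BA$? With the existence of a non-free Whitehead group of size $\aleph_1$?
\end{question}

The purpose of this paper is to answer all three parts. The first two have positive answers, and in fact $\RC$ can hold together with both the P-ideal dichotomy, $\PID$, and the open graph axiom, $\OGA$.

\begin{theorem}\label{main1}
If there is a supercompact cardinal, then each of the following holds in a forcing extension.
\begin{enumerate}
\item $\RC+\PID+\OGA+\BA+\MA(\sigma\text{-linked})+2^{\aleph_0}=\aleph_2$.
\item $\RC+\PID+\CH$.
\end{enumerate}
In particular $\RC+\SH$ is consistent both with $2^{\aleph_0}=\aleph_2$ and with $\CH$.
\end{theorem}

The last sentence follows because $\PID$ implies $\SH$ \cite{AT}. The second main theorem gives a negative answer to the third part. It also shows that $\SH$ cannot be strengthened in Theorem \ref{main1} to the statement that all Aronszajn trees are special.

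\begin{theorem}\label{main2}
Assume $\RC$. Then
\begin{enumerate}
\item there is a non-special Aronszajn tree, and
\item every Whitehead group of size $\aleph_1$ is free.
\end{enumerate}
\end{theorem}

Both proofs start from ideas in Switzer's dissertation \cite{Swi}, where $\RC$ is not considered. In Section 3.4 of that work, forcing notions are woven into the iteration for a forcing axiom while a preservation theorem keeps a fixed Suslin tree alive. For Theorem \ref{main1} I run such a construction so as to keep \emph{every} non-special tree non-special, whatever its width, and this is enough to force $\RC$. In Chapter 4 of \cite{Swi} a wide tree is controlled by placing it, as a closed subtree, inside a tree with countable levels. For Theorem \ref{main2} I build a very wide tree with closed branches whose small subtrees can, up to a special set, be controlled in this way. Then $\RC$ pushes its non-specialness down to a thin tree.

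Let me indicate what was known about preservation. Non-special trees stay non-special after $\sigma$-closed forcing \cite{Tod83}, after adding Cohen reals \cite{Zha}, and after forcing with a countable union of sets of bounded finite antichain size \cite{Hon26}. Iterations preserving a fixed tree with countable levels were studied by Shelah \cite[Chapter IX]{PIF}, Miyamoto \cite{Miy} and Schlindwein \cite{Sch}. The closest such result is due to Krueger \cite{Kru}, whose forcing axiom for one non-special Aronszajn tree implies $\PID$. Finally, Zhang \cite{Zha} proved that a fragment of the proper forcing axiom is consistent with the Baire version of $\RC$, but that fragment refutes $\RC$ itself.

The paper is organized as follows. Section 2 contains preliminaries and Section 3 the iteration theorem. Sections 4 and 5 supply the forcing notions needed for Theorem \ref{main1}. Sections 6 and 7, which depend only on Section 2, prove Theorem \ref{main2}. I finish with some questions.

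\section{Preliminaries: Dichotomies and Trees}

In a forcing notion $q\le p$ means that $q$ is stronger, and \emph{open} means closed under strengthening. For a class $\Gamma$ of forcing notions, $\MA_{\aleph_1}(\Gamma)$ says that any $\aleph_1$ dense subsets of a member of $\Gamma$ are met by a filter. The letter $\theta$ always denotes a sufficiently large regular cardinal.

A \emph{P-ideal} on $X$ is an ideal $\I$ of countable subsets of $X$ which contains the finite sets and is $\sigma$-directed under $\subseteq^*$. A set is \emph{orthogonal} to $\I$ if it has no infinite subset in $\I$. The axiom $\PID$ says that for every P-ideal $\I$ on a set $X$, either some uncountable set has all of its countable subsets in $\I$, or $X$ is a countable union of sets orthogonal to $\I$. The axiom $\OGA$ says that every open graph on a set of reals has an uncountable clique or is a countable union of independent sets. The axiom $\BA$ says that any two sets of reals which meet every open interval in exactly $\aleph_1$ points are order isomorphic.

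Trees need not be normal, and a \emph{subtree} is any subset with the induced order. A tree is \emph{special} if it is a countable union of antichains. An \emph{Aronszajn tree} has height $\omega_1$, countable levels and no uncountable branch. A tree with an uncountable chain trivially satisfies the conclusion of $\RC$, so I assume throughout that nodes have countably many predecessors.

\begin{fact}[Todor\v{c}evi\'c \cite{Tod81}]\label{pdl}
If $T$ is non-special and $g(t)<t$ for every non-minimal $t\in T$, then $g$ is constant on a non-special set.
\end{fact}

The next notion is familiar from the partition calculus for trees \cite{Bro} and, for Aronszajn trees, from \cite{Kru}.

\begin{definition}
Let $M\prec H_\theta$ be countable and let $T\in M$ be a tree. A node $t\in T$ \emph{reflects over} $M$ if every $s<t$ is in $M$, and every $A\in M$ which contains $t$ contains some $s<t$.
\end{definition}

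By considering the minimal elements of $A\cap T$, the second clause says exactly that $t$ lies in no antichain from $M$. Hence a reflecting node has limit height and lies in no special subset of $T$ from $M$. In particular $T$ is non-special. The converse holds as well.

\begin{lemma}\label{exists}
If $T\in H_\theta$ is non-special and $x\in H_\theta$, then there is a countable $M\prec H_\theta$ containing $T$ and $x$ over which some node of $T$ reflects.
\end{lemma}

\begin{proof}
Suppose not, and fix Skolem functions for $H_\theta$. Each $t$ then lies in an antichain from the hull of $\{T,x\}\cup\{u: u<t\}$. If $t$ is not minimal, this antichain is already in the hull of $\{T,x\}\cup\{u: u\le g(t)\}$ for some $g(t)<t$. So each fiber of $g$ is covered by the antichains from a single countable model. This contradicts Fact \ref{pdl}.
\end{proof}

\section{Iterating Without Specializing}

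In this section I introduce the class of forcing notions to be iterated and show that its forcing axiom is consistent with $\RC$. What is needed is that reflecting nodes keep reflecting. It is convenient to say this without mentioning trees, since membership in the class then depends on only a bounded part of the universe.

\begin{definition}
Let $\PP$ be a forcing notion and let $M\prec H_\theta$ be countable with $\PP,\mathcal P(\mathcal P(\PP))\in M$.
\begin{enumerate}
\item An \emph{$M$-task} is a pair $(U,\cB)$, where $U\subseteq\PP$ is open and $\cB\subseteq M$ is a family of open subsets of $\PP$, such that every $\cA\in M$ with $U\in\cA$ meets $\cB$. Neither $U$ nor $\cB$ is required to be an element of $M$.
\item A condition $q$ \emph{fulfills} $(U,\cB)$ if every $r\le q$ in $U$ is compatible with some element of $M\cap\bigcup\cB$.
\item $\PP$ is \emph{reflective} if, for some $\theta$ and a club of such $M$, every $p\in\PP\cap M$ and every countable set of $M$-tasks admit a $q\le p$ fulfilling all of those tasks.
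\end{enumerate}
\end{definition}

If $D\in M$ is dense and open then $(D,\{D\})$ is a task, and a condition fulfilling all tasks of this form is $(M,\PP)$-generic. So reflective forcing notions are proper. As with properness, the conclusion of (3) passes to every countable elementary submodel of a larger $H_\theta$ which contains $\PP$ and the witnessing club. Note too that the restriction of a reflective forcing notion below a condition is reflective.

\begin{proposition}\label{easy}
Every $\sigma$-closed and every $\sigma$-linked forcing notion is reflective.
\end{proposition}

\begin{proof}
Fix $M$, $p$ and tasks $(U_n,\cB_n)$ for $n<\omega$. In the $\sigma$-closed case build $p=p_0\ge p_1\ge\cdots$ in $M$ as follows. If $p_n$ has no extension in $U_n$, let $p_{n+1}=p_n$. Otherwise $U_n$ belongs to the family of all sets containing an extension of $p_n$. This family is in $M$, so it has a member $U'\in\cB_n$, and we take $p_{n+1}\le p_n$ in $U'\cap M$. Any lower bound fulfills all the tasks.

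In the $\sigma$-linked case $p$ itself works. Given $r\in U_n$, pick a linked set $L\in M$ containing $r$. Since $U_n$ meets $L$, so does some $U'\in\cB_n$, and any element of $U'\cap L\cap M$ is compatible with $r$.
\end{proof}

\begin{lemma}\label{onestep}
Suppose $\PP$ is reflective, $M\prec H_\theta$ is countable and contains $\PP$, a witnessing club and a tree $T$, and $t\in T$ reflects over $M$. Then every $p\in\PP\cap M$ has an $(M,\PP)$-generic extension forcing that $t$ reflects over $M[\dot G]$.
\end{lemma}

\begin{proof}
For a name $\dot A\in M$ and $s\in T$ let $U_{\dot A}(s)=\{r: r\Vdash \check s\in\dot A\}$. Then
\[
\bigl(U_{\dot A}(t),\ \{U_{\dot A}(s): s<t\}\bigr)
\]
is an $M$-task, because for each $\cA\in M$ the set $\{s: U_{\dot A}(s)\in\cA\}$ is in $M$. Let $q\le p$ fulfill these tasks and the ones coming from dense open sets. If a generic filter containing $q$ meets $U_{\dot A}(t)$, then by density it meets $U_{\dot A}(s)$ for some $s<t$, as required.
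\end{proof}

The proof of the iteration theorem follows the pattern of the preservation of Suslin trees in \cite{Miy} and \cite[Section 3.4]{Swi}.

\begin{theorem}\label{iteration}
Let $\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\gamma\rangle$ be a countable support iteration in which each $\dot\QQ_\alpha$ is forced to be reflective. Then every non-special tree remains non-special after forcing with $\PP_\gamma$.
\end{theorem}

\begin{proof}
Let $T$ be non-special and $p\in\PP_\gamma$. By Lemma \ref{exists} there is a countable $M\prec H_\theta$ over which some $t\in T$ reflects, and which contains $T$, $p$, the iteration and a sequence of names for witnessing clubs. For $\alpha\in M$ call $q\in\PP_\alpha$ \emph{good} if it is $(M,\PP_\alpha)$-generic and forces that $t$ reflects over $M[\dot G_\alpha]$. It is enough to find a good $q\in\PP_\gamma$ forcing $p\in\dot G_\gamma$. This is the case $\alpha=0$, $\beta=\gamma$ of the following claim.

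\begin{claim}
Let $\alpha\le\beta\le\gamma$ be in $M$, let $q\in\PP_\alpha$ be good, and suppose $q$ forces that $\dot p\in\PP_\beta\cap M$ and $\dot p\rest\alpha\in\dot G_\alpha$. Then there is a good $q^+\in\PP_\beta$ with $q^+\rest\alpha=q$ which forces $\dot p\in\dot G_\beta$.
\end{claim}

The proof is by induction on $\beta$, and we may assume $\alpha<\beta$. If $\beta=\beta'+1$, use the inductive hypothesis to reach $\beta'$. Then apply Lemma \ref{onestep} in $V[G_{\beta'}]$, to $M[G_{\beta'}]$, to obtain a name for the last coordinate.

Suppose $\beta$ is a limit. Fix $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $M\cap\beta$. List the dense open subsets of $\PP_\beta$ in $M$ as $D_n$ and the $\PP_\beta$-names in $M$ as $\dot A_n$. Starting from $q_0=q$ and $\dot p_0=\dot p$, I define good conditions $q_n\in\PP_{\alpha_n}$ and names $\dot p_n$ such that $q_n$ forces $\dot p_n\in\PP_\beta\cap M$ and $\dot p_n\rest\alpha_n\in\dot G_{\alpha_n}$.

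To define $\dot p_{n+1}$, work in $V[G]$ where $q_n\in G\subseteq\PP_{\alpha_n}$ is generic. Let
\[
B_n=\{s\in T:\text{some }r\le p_n\text{ with }r\rest\alpha_n\in G\text{ forces }\check s\in\dot A_n\}.
\]
This set is in $M[G]$. If $t\in B_n$ then some $s<t$ is in $B_n$. In that case choose a witness $r$ for $s$ in $M[G]\cap\PP_\beta=M\cap\PP_\beta$. If $t\notin B_n$ let $r=p_n$. By the genericity of $q_n$ there is $p_{n+1}\le r$ in $D_n\cap M$ with $p_{n+1}\rest\alpha_n\in G$. Back in $V$, the inductive hypothesis gives a good $q_{n+1}\in\PP_{\alpha_{n+1}}$ with $q_{n+1}\rest\alpha_n=q_n$ which forces $\dot p_{n+1}\rest\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$.

Let $q^+=\bigcup_n q_n$, extended trivially to $\beta$. Exactly as in the proof that properness is preserved \cite[Section 2]{Abr}, $q^+$ forces every $\dot p_n$ into $\dot G_\beta$ and is therefore $(M,\PP_\beta)$-generic. Finally, suppose $q^+\in G_\beta$ and $t\in\dot A_n^{G_\beta}$. Some $r\le p_n$ in $G_\beta$ forces this, so $t\in B_n$. Hence $p_{n+1}$ forces some $s<t$ into $\dot A_n$. Thus $q^+$ is good.
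\end{proof}

Call a definable class $\Gamma$ \emph{local} if, whenever $\QQ\in\Gamma$, there is a $\chi$ such that $\QQ\in\Gamma$ holds in every inner model of $\mathsf{ZFC}$ containing $H_\chi$. The class of all reflective forcing notions is local.

\begin{theorem}\label{model}
Let $\kappa$ be supercompact, and let $\Gamma$ be, provably, a local class of reflective forcing notions containing the $\sigma$-closed ones. Then some countable support iteration of members of $\Gamma$ forces $\RC$, $\MA_{\aleph_1}(\Gamma)$ and $2^{\aleph_0}\le\kappa=\aleph_2$.
\end{theorem}

\begin{proof}
Let $\ell:\kappa\to V_\kappa$ be a Laver function. At stage $\alpha<\kappa$ force with $\ell(\alpha)$ if this is a $\PP_\alpha$-name for a member of $\Gamma$, and with $\mathrm{Col}(\omega_1,\omega_2)$ otherwise. As usual $\PP_\kappa$ is proper, has size $\kappa$ and the $\kappa$-c.c., and forces $2^{\aleph_0}\le\kappa=\aleph_2$. Let $G\subseteq\PP_\kappa$ be generic. Whenever $j:V\to N$ is a supercompactness embedding and $H$ is generic over $V[G]$ for $j(\PP_\kappa)/G$, the map $j$ lifts to $j:V[G]\to N[G][H]$.

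The forcing axiom follows by Baumgartner's argument. Given $\QQ\in\Gamma$ in $V[G]$, choose $N$ highly closed with $j(\ell)(\kappa)$ a name for $\QQ$. By locality $\QQ$ is the forcing used at stage $\kappa$ of $j(\PP_\kappa)$. The pointwise image of its generic generates a filter in $N[G][H]$ which meets the images of any $\aleph_1$ given dense sets, and we finish by elementarity.

For $\RC$, let $T\in V[G]$ be a non-special tree on a cardinal $\nu\ge\kappa$. Choose $j$ with $j(\kappa)>\nu$ and ${}^\nu N\subseteq N$. Then $T$ belongs to $N[G]$ and is non-special there. By the factorization theorem for countable support iterations of proper forcing \cite[Section 4]{Gol}, in $N[G]$ the quotient $j(\PP_\kappa)/G$ is equivalent to a countable support iteration of reflective forcing notions. So by Theorem \ref{iteration}, $T$ is still non-special in $N[G][H]$. In that model $j[T]$ is a subtree of $j(T)$ isomorphic to $T$, and it has size $\aleph_1$ because $j(\kappa)=\aleph_2$. By elementarity $T$ has a non-special subtree of size $\aleph_1$ in $V[G]$.
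\end{proof}

\section{The P-Ideal Dichotomy}

Fix a P-ideal $\I$ on a set $X$. The forcing notion $\PP_\I$ below is a minor variant of the one due to Abraham and Todor\v{c}evi\'c \cite{AT,Tod00}. The new point is Lemma \ref{pidrefl}; compare Krueger's treatment of a single Aronszajn tree in \cite[Section 6]{Kru}. Since the definition is not literally theirs, I verify the other properties too.

A \emph{promise} is a cofinal subset of $(\I,\subseteq^*)$. For $H\subseteq\I$ write $H[a]=\{A\in H: a\subseteq A\}$. A countable union of non-promises is not a promise. So if $H$ is a promise and $Z\in\I$, then $H[Z\setminus F]$ is a promise for some finite $F$.

\begin{definition}
The conditions of $\PP_\I$ are pairs $p=(x_p,\cH_p)$, where $x_p\in\I$ and $\cH_p$ is a countable set of promises. Let $q\le p$ if $x_q\supseteq x_p$ and $H[x_q\setminus x_p]\in\cH_q$ for every $H\in\cH_p$.
\end{definition}

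Let $Z\subseteq X$ and let $F$ be a function assigning finite sets to promises. Call $(Z,F)$ \emph{correct} if $Z\in\I$ and $H[Z\setminus F(H)]$ is a promise for every promise $H$. Every $Z\in\I$ is part of a correct pair. For a countable directed set $G$ of conditions let $x_G=\bigcup_{r\in G}x_r$. Say that $(Z,F)$ \emph{guides} $G$ if $x_G\setminus x_r\subseteq Z$ for some $r\in G$, and for all $r\in G$ and $H\in\cH_r$ there is $r'\le r$ in $G$ with
\[
x_G\setminus x_{r'}\subseteq Z\setminus F\bigl(H[x_{r'}\setminus x_r]\bigr).
\]

\begin{lemma}\label{bound}
If a correct pair guides $G$, then $q_G=(x_G,\{H[x_G\setminus x_r]: r\in G,\ H\in\cH_r\})$ is a condition and a lower bound for $G$.
\end{lemma}

\begin{proof}
We have $x_G\subseteq x_r\cup Z\in\I$ for some $r\in G$. Given $r$ and $H$, take $r'$ as above and let $H'=H[x_{r'}\setminus x_r]$. Then $H[x_G\setminus x_r]=H'[x_G\setminus x_{r'}]$ includes the promise $H'[Z\setminus F(H')]$.
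\end{proof}

For a condition $p$ and an open set $U\subseteq\PP_\I$ let
\[
H(p,U)=\{A\in\I:\text{no }r\le p\text{ in }U\text{ has }x_r\setminus x_p\subseteq A\}.
\]
For a countable $M\prec H_\theta$ containing $\PP_\I$, call $Y\subseteq X$ \emph{$M$-large} if $a\subseteq^* Y$ for all $a\in\I\cap M$. There are $M$-large sets in $\I$. Largeness survives finite intersections and the removal of finitely many points.

\begin{lemma}\label{step}
\begin{enumerate}
\item If $H(p,U)$ is a promise, then $(x_p,\cH_p\cup\{H(p,U)\})$ is an extension of $p$ with no extension in $U$. In particular $U$ is not dense.
\item If $p,U\in M$, $H(p,U)$ is not a promise and $Y$ is $M$-large, then some $r\le p$ in $U\cap M$ has $x_r\setminus x_p\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $r$ extends this condition then $H(p,U)[x_r\setminus x_p]$ is non-empty, so $r\notin U$. For (2), take $a\in\I\cap M$ which is almost contained in no member of $H(p,U)$. Then $a\cap Y$ is a cofinite subset of $a$, so it is in $M$ and not in $H(p,U)$. Now use elementarity.
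\end{proof}

I will use the following \emph{guided construction} several times. Suppose $(Z_k,F_k)$, $k<\omega$, are pairs with each $Z_k$ being $M$-large. We build conditions $p_0\ge p_1\ge\cdots$ in $M$ and $M$-large sets $Y_0\supseteq Y_1\supseteq\cdots$ with $x_{p_{n+1}}\setminus x_{p_n}\subseteq Y_n$. Once $p_n$ is known, fix an enumeration of $\cH_{p_n}$. Then choose $Y_n$ inside $Z_k\setminus F_k(H[x_{p_n}\setminus x_{p_m}])$ for all $k,m\le n$ and all $H$ among the first $n$ members of $\cH_{p_m}$, and inside $Z_n$. Because $\bigcup_m x_{p_m}\setminus x_{p_n}\subseteq Y_n$, every $(Z_k,F_k)$ guides the sequence and the filter it generates in $\PP_\I\cap M$. This is so however we shrink $Y_n$ further and however we choose $p_{n+1}$. By Lemma \ref{step}, we may put $p_{n+1}$ into any given dense open set from $M$.

\begin{lemma}\label{pidrefl}
$\PP_\I$ is reflective.
\end{lemma}

\begin{proof}
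Fix $M$, $p_0\in M$ and tasks $(U_n,\cB_n)$. Run the guided construction for one correct pair $(Z,F)$ with $Z$ being $M$-large. At stage $n$ there are two cases.

\emph{Case I: $H_n=H(p_n,U_n)$ is a promise.} Shrink $Y_n$ so that it is contained in $Z\setminus F(H_n)$, and let $p_{n+1}=p_n$. Note that $H_n$ need not be in $M$.

\emph{Case II: otherwise.} The family of $U'$ for which $H(p_n,U')$ is not a promise is in $M$ and contains $U_n$. So it contains some $U'\in\cB_n$. Choose $p_{n+1}\in U'\cap M$ by Lemma \ref{step}(2).

Let $G=\{p_n:n<\omega\}$. For $n$ in Case I the set $H_n[x_G\setminus x_{p_n}]$ includes $H_n[Z\setminus F(H_n)]$, so it is a promise. Let $q$ be $q_G$ with all of these promises added. In Case I, $q$ extends $(x_{p_n},\cH_{p_n}\cup\{H_n\})$ and so has no extension in $U_n$. In Case II, $q$ extends an element of $M\cap\bigcup\cB_n$. Either way $q$ fulfills the $n$th task.
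\end{proof}

For the model of $\CH$ I use Shelah's theorem that a countable support iteration of dee-complete, ${<}\omega_1$-proper forcing notions adds no reals \cite[Chapter V, Theorem 7.1]{PIF}. The definitions are those of \cite[Section 4.1]{Swi}. In particular, completeness systems are required to be simple and countably complete. Every $\sigma$-closed forcing notion has both properties.

\begin{lemma}\label{nnr}
$\PP_\I$ is dee-complete and ${<}\omega_1$-proper.
\end{lemma}

\begin{proof}
Fix $M$ and $p\in M$. Suppose $u\in H_{\omega_1}$ codes, through the transitive collapse of $M$, an $M$-large set $Z\subseteq X\cap M$ and a function $F$ from the promises in $M$ to finite subsets of $X\cap M$. Let $A_u$ be the set of $M$-generic filters containing $p$ which are guided by $(Z,F)$. For any other $u$ let $A_u$ be the set of all $M$-generic filters containing $p$. This is a first order definition over $H_{\omega_1}$ from $u$ and the collapses of $M$, $\PP_\I$ and $p$, so the system is simple. The guided construction shows that countably many $A_u$ have a common member. If $u$ codes the trace on $M$ of a correct pair whose first coordinate is $M$-large, then every member of $A_u$ has a lower bound by Lemma \ref{bound}. Thus $\PP_\I$ is dee-complete.

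Next I show by induction on $\alpha<\omega_1$ that for every tower $\langle N_i:i\le\alpha\rangle$, every $p\in N_0$ and every $N_\alpha$-large $Y$, some $q\le p$ with $x_q\setminus x_p\subseteq Y$ is generic for all $N_i$. Observe first that if this holds for a tower which is an element of $M\prec H_\theta$, and $Y$ is $M$-large, then $q$ can be found in $M$. Indeed, $Y$ can be replaced by $a\cap Y\in M$, where $a\in\I\cap M$ is large for the top model of the tower.

For $\alpha=0$ use the guided construction with a correct pair and $Y_0\subseteq Y$. For $\alpha=\beta+1$ use the observation inside $N_\alpha$ and then the case of a single model. For limit $\alpha$ fix an increasing sequence $\alpha_n$ cofinal in $\alpha$, and let $\alpha_{-1}=-1$. Run the guided construction for $N_\alpha$ with a correct pair and $Y_0\subseteq Y$. Use the observation to choose $p_{n+1}\in N_{\alpha_n+1}$ generic for all $N_i$ with $\alpha_{n-1}<i\le\alpha_n$. The lower bound from Lemma \ref{bound} is generic for each $N_i$ with $i<\alpha$, and hence for their union $N_\alpha$.
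\end{proof}

\begin{lemma}\label{pid}
If $\MA_{\aleph_1}(\{\PP_\I\})$ holds for every P-ideal $\I$, then $\PID$ holds.
\end{lemma}

\begin{proof}
Suppose $X$ is not a countable union of sets orthogonal to $\I$. For a promise $H$, let $X_H$ be the set of $\xi$ such that $H[\{\xi\}]$ is not a promise. This set is orthogonal to $\I$: if $a\in\I$ is infinite, then the promise $\{A\in H:a\subseteq^*A\}$ is covered by the sets $H[\{\xi\}]$ for $\xi\in a$, so one of these is a promise. Hence for every $p$ there are uncountably many $\xi\notin\bigcup_{H\in\cH_p}X_H$, and any such $\xi$ can be added to $x_p$. By properness the union of the $x_p$ in the generic filter is uncountable. Let $\dot f$ name an injection of $\omega_1$ into it.

The guided construction and Lemma \ref{bound} show that, for each $\alpha<\omega_1$, densely many $q$ decide $\dot f\rest\alpha$ to be a function into $x_q$. A filter meeting these dense sets gives an uncountable set whose countable subsets are all in $\I$.
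\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
After a small forcing we may assume $\CH$. Let $\Gamma$ consist of the $\sigma$-closed forcing notions and those of the form $\PP_\I$. This class is local, and its members are reflective by Proposition \ref{easy} and Lemma \ref{pidrefl}. The model of Theorem \ref{model} satisfies $\RC$, and it satisfies $\PID$ by Lemma \ref{pid}. By Lemma \ref{nnr} no reals are added, so $\CH$ holds.
\end{proof}

\section{Open Graphs and Dense Sets of Reals}

In this section I treat $\OGA$ and $\BA$ together. The conditions are finite cliques with models as side conditions, as in \cite[Chapter 8]{Tod89}. For $\BA$ I also use the idea, from \cite{Bau73} and \cite{ARS}, of matching only reals which are separated by a model. The change is that the models come in pairs $(N,N')$. The larger model will contain the sets $U$ from the tasks, and the working part is kept generic over it.

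Let $\mathsf H=H_{(2^{\aleph_0})^+}$. We are given an open graph $K$ on a space $E$, of one of the two kinds below. A \emph{model} is a countable $L\prec\mathsf H$ containing $E$ and $K$.

\begin{itemize}
\item[(O)] $E\subseteq\mathbb R$ and $K$ is any open graph on $E$. A point $e$ \emph{avoids} $L$ if $e\notin L$. It is \emph{free over} $L$ if it lies in no independent set belonging to $L$.
\item[(B)] $E=A\times B$, where $A,B\subseteq\mathbb R$ meet every open interval in $\aleph_1$ points. The points $(a,b)$ and $(a',b')$ are adjacent if $(a-a')(b-b')>0$. A point \emph{avoids} $L$ if neither coordinate is in $L$. It is \emph{free over} $L$ if exactly one coordinate is in $L$.
\end{itemize}

A sequence $e_0,\dots,e_{n-1}$ is a \emph{free listing} over a model $N'$ if each $e_i$ is free over some model which includes $N'\cup\{e_j:j<i\}$. A subsequence of a free listing is a free listing. A \emph{gap} is a pair of models $(N,N')$ such that $N\in N'$ and every element of $N$ belongs to a model which is an element of $N$.

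\begin{definition}
The conditions of $\QQ$ are pairs $p=(x_p,\cN_p)$ such that
\begin{enumerate}
\item $x_p\subseteq E$ is a finite clique;
\item $\cN_p$ is a finite set of gaps, and of any two of them, one is an element of the first coordinate of the other;
\item for each $(N,N')\in\cN_p$, the points of $x_p\setminus N$ avoid $N$ and have a free listing over $N'$.
\end{enumerate}
The order is reverse inclusion on both coordinates.
\end{definition}

In what follows $M\in M'$ are countable elementary submodels of $H_\theta$ containing $\mathsf H$, $E$ and $K$, and $N=M\cap\mathsf H$, $N'=M'\cap\mathsf H$. Then $(N,N')$ is a gap.

\begin{lemma}\label{tuples}
Suppose $\bar e=(e_0,\dots,e_{n-1})$ is a free listing over $N'$ of points avoiding $N$, and $\bar e\in F\subseteq E^n$ with $F\in M'$. Then there is $\cG\in M$ such that $F\in\cG$, and every $F'\in\cG\cap M$ contains a tuple $\bar e'\in M$ with $e'_i$ adjacent to $e_i$ for all $i<n$.
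\end{lemma}

\begin{proof}
The proof is by induction on $n$, the case $n=0$ being trivial. Let $n>0$, let $e=e_{n-1}$, and let $L$ be the model for $e$ given by the listing. Write $F_w=\{z:w\cat z\in F\}$ and let $Y=F_{\bar e\rest(n-1)}$, so that $e\in Y\in L$. I first find a family $\cG_1\in M$ such that $Y\in\cG_1$ and each member of $\cG_1\cap M$ contains a point of $M$ adjacent to $e$.

In case (O), the points of $Y$ with no neighbor in $Y$ form an independent set in $L$. So $e$ has a neighbor in $Y$. As $K$ is open, there is a rational interval $J$ meeting $Y$ such that every point of $J\cap E$ is adjacent to $e$. Let $\cG_1$ consist of the subsets of $E$ meeting $J$.

In case (B), say $e=(a,b)$ with $a\in L$ and $b\notin L$, the other possibility being symmetric. The section $\{y:(a,y)\in Y\}$ is in $L$, so $b$ is neither its maximum nor its minimum. Choose rationals $u<b<v$ such that this section has a point below $u$ and a point above $v$. Let $\cG_1$ consist of the subsets of $E$ having a vertical section with that property. If $Y'\in\cG_1\cap M$, then $Y'$ has such a section at some $a'\in M$, and $a'\ne a$ since $e$ avoids $N$. Pick $b'\in M$ in that section, below $u$ if $a'<a$ and above $v$ if $a'>a$. Then $(a',b')$ is adjacent to $e$.

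Now for $F'\subseteq E^n$ let $(F')^-=\{w\in E^{n-1}:F'_w\in\cG_1\}$. Then $\bar e\rest(n-1)\in F^-\in M'$, so the inductive hypothesis gives a family $\cG_0\in M$ for $F^-$. The family $\cG=\{F'\subseteq E^n:(F')^-\in\cG_0\}$ is as required.
\end{proof}

\begin{lemma}\label{siderefl}
If $p\in\QQ\cap M$, then $q=(x_p,\cN_p\cup\{(N,N')\})$ fulfills every $M$-task $(U,\cB)$ with $U\in M'$. Consequently $\QQ$ is reflective.
\end{lemma}

\begin{proof}
Let $r\le q$ be in $U$, and let $\bar e$ be a free listing of $x_r\setminus N$ over $N'$. Choose rational open neighborhoods $O_i$ of the $e_i$ such that points of $E$ from different $O_i$ are adjacent. For $U'\subseteq\QQ$ let $F(U')$ be the set of $\bar e'\in\prod_i O_i$ for which some $r'\in U'$ satisfies
\[
x_{r'}=(x_r\cap N)\cup\{e'_i:i<n\}\quad\text{and}\quad\cN_{r'}\supseteq\cN_r\cap N.
\]
The function $F$ is in $M$, and $\bar e\in F(U)\in M'$. Let $\cG$ be given by Lemma \ref{tuples}. The family $\{U':F(U')\in\cG\}$ is in $M$ and contains $U$, so it contains some $U'\in\cB$. Thus there is $\bar e'\in F(U')\cap M$ with each $e'_i$ adjacent to $e_i$. Let $r'\in U'\cap M$ be a witness for $\bar e'$.

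I claim that $(x_r\cup x_{r'},\cN_r\cup\cN_{r'})$ is a condition. Clause (1) holds by the choice of $\bar e'$ and of the $O_i$. The first coordinate of any gap in $\cN_r\setminus N$ includes $N$, so it contains all the gaps and points of $r'$. This gives (2), and also (3) for such gaps. Every remaining gap $(P,P')$ is in $\cN_{r'}$. The points outside $P$ are those of $x_{r'}\setminus P$ together with the $e_i$, and all of them avoid $P$. A free listing of $x_{r'}\setminus P$ over $P'$, followed by $\bar e$, is a free listing over $P'$, because $P'\cup x_{r'}\subseteq N'$. This proves the claim, so $q$ fulfills the task.

Finally, given countably many $M$-tasks, we can choose $M'$ to contain all of their first coordinates.
\end{proof}

\begin{lemma}\label{ogaba}
The forcing axiom for reflective forcing notions implies $\OGA$ and $\BA$.
\end{lemma}

\begin{proof}
In case (O), suppose $E$ is not a countable union of independent sets. Then some $e\in E$ is free over $N'$, and $q=(\{e\},\{(N,N')\})$ is a condition. By Lemma \ref{siderefl} it is $(M,\QQ)$-generic. It forces that the generic clique, which is an element of $M[\dot G]$, contains the point $e\notin M[\dot G]$. So $q$ forces this clique to be uncountable. Applying the axiom below $q$, to the dense sets deciding an injection of $\omega_1$ into the clique, gives an uncountable clique in $V$.

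In case (B) a clique is an increasing partial map from $A$ to $B$. By symmetry it suffices to show that any $a\in A\setminus\dom(x_p)$ can be added to the domain of a given condition $p$. Adding a gap on top if necessary, let $(P,P')$ be the lowest gap of $p$ with $a\in P$. Take a model $L\in P$ containing $a$, $x_p\cap P$ and $\cN_p\cap P$. There is a rational interval $J$ such that $x_p\cup\{(a,b)\}$ is a clique for all $b\in B\cap J$. Since $B\cap J$ is uncountable we can pick such a $b$ in $P\setminus L$.

Then $(x_p\cup\{(a,b)\},\cN_p)$ is a condition. Indeed, clause (3) is unaffected for $(P,P')$ and the gaps above it. If $(R,R')$ is a lower gap, then $(a,b)$ avoids $R$ and $R'\subseteq L$. To get a free listing over $R'$, first list $(x_p\cap P)\setminus R$ freely over $R'$, then put $(a,b)$, which is free over $L$, and then list $x_p\setminus P$ freely over $P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
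Apply Theorem \ref{model} to the class of all reflective forcing notions. Proposition \ref{easy} gives $\MA_{\aleph_1}(\sigma\text{-linked})$. Hence $2^{\aleph_0}=\aleph_2$ and $\MA(\sigma\text{-linked})$ holds. Lemmas \ref{pidrefl} and \ref{pid} give $\PID$, and Lemma \ref{ogaba} gives $\OGA$ and $\BA$.
\end{proof}

\section{Thinning a Wide Tree}

I now turn to consequences of $\RC$. A \emph{rank} on a tree $W$ is a strictly increasing map $\rho:W\to\omega_1$ such that $\rho(w)=\sup_{v<w}\rho(v)$ whenever $w$ has limit height. The height function is an example. The goal of this section is the following.

\begin{theorem}\label{thin}
Assume $\RC$. Let $W$ be a non-special tree with a rank $\rho$. Then there are a non-special tree $(R,\lhd)$ with $R\subseteq\omega_1$ and a strictly increasing map $\pi:(R,\lhd)\to W$ such that, for every $\eta\in R$,
\begin{enumerate}
\item $\rho(\pi(\eta))=\eta$, and
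\item $\{\xi:\xi\lhd\eta\}$ is a closed subset of $\eta$.
\end{enumerate}
In particular, $W$ has a non-special subtree with at most one node on each level.
\end{theorem}

The last sentence follows by taking $\rho$ to be the height function and looking at $\pi[R]$. The idea is to apply $\RC$ not to $W$ but to a larger tree, in which each ordinal is the limit of at most one branch that continues. That tree is built by sealing with a diamond sequence. Let $S^\lambda_\omega$ denote the set of $\alpha<\lambda$ of countable cofinality.

\begin{lemma}\label{big}
Let $W$ be a non-special tree with a rank $\rho$. Suppose $\lambda>|W|$ is regular and $\diamondsuit(S^\lambda_\omega)$ holds. Then there are a non-special tree $(T,\lhd)$ with $T\subseteq\lambda$ and a strictly increasing $\pi:T\to W$ such that, for every $\alpha\in T$,
\begin{enumerate}
\item $b_\alpha=\{\beta:\beta\lhd\alpha\}$ is a closed subset of $\alpha$;
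\item if $\alpha$ is a limit ordinal, then $b_\alpha$ is cofinal in $\alpha$ and $\rho(\pi(\alpha))=\sup_{\beta\in b_\alpha}\rho(\pi(\beta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle f_\alpha:\alpha\in S^\lambda_\omega\rangle$ be a diamond sequence guessing functions from $\lambda$ to $\omega$. Fix $e:\lambda\to\lambda\times W$ which takes each value at unboundedly many successor ordinals. The tree is defined by recursion, with $0\notin T$.

Every successor ordinal $\alpha$ is put in $T$. If $e(\alpha)=(\beta,v)$, let $\pi(\alpha)=v$. Make $\alpha$ an immediate successor of $\beta$ if $\beta\in T\cap\alpha$ and $\pi(\beta)<v$, and make it a minimal node otherwise.

For $\alpha\in S^\lambda_\omega$, say that $(b,w)$ \emph{seals} $\alpha$ if the following hold.
\begin{itemize}
\item[(a)] $b$ is a downward closed chain of $T\cap\alpha$ which is cofinal in $\alpha$.
\item[(b)] $w\in W$ is above $\pi(\beta)$ for all $\beta\in b$, and $\rho(w)=\sup_{\beta\in b}\rho(\pi(\beta))$.
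\item[(c)] For each $n<\omega$, either $f_\alpha$ takes the value $n$ on $b$, or there is $\beta\in b$ such that no $\gamma\in T\cap\alpha$ has $\beta\lhd\gamma$, $\pi(\gamma)=w$ and $f_\alpha(\gamma)=n$.
\end{itemize}
If there is such a pair, choose one and put $\alpha$ in $T$ with $b_\alpha=b$ and $\pi(\alpha)=w$. No other ordinals are put in $T$. Properties (1) and (2) follow by induction.

Suppose towards a contradiction that $f:\lambda\to\omega$ is injective on the chains of $T$. Since $|W|<\lambda$, club many $\alpha$ have the following two properties for all $\beta<\alpha$, $v\in W$ and $n<\omega$.
\begin{itemize}
\item[(i)] If some $\gamma\rhd\beta$ has $\pi(\gamma)=v$ and $f(\gamma)=n$, then there is such a $\gamma$ below $\alpha$.
\item[(ii)] The successor ordinals $\gamma<\alpha$ with $e(\gamma)=(\beta,v)$ are cofinal in $\alpha$.
\end{itemize}
Fix such an $\alpha\in S^\lambda_\omega$ with $f_\alpha=f\rest\alpha$.

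I claim that some pair seals $\alpha$. By Lemma \ref{exists} there is a countable $M\prec H_\theta$ containing $W,T,\lhd,\pi,e,f$ and $\alpha$ over which some $w\in W$ reflects. Let $\langle\alpha_n:n<\omega\rangle\in M$ be cofinal in $\alpha$, and let the nodes $v_n$ be cofinal among the predecessors of $w$. I choose $\beta_0\lhd\beta_1\lhd\cdots$ in $T\cap\alpha\cap M$ with $\pi(\beta_n)<w$. By (ii) we can start with a node $\beta_0$ such that $\pi(\beta_0)=v_0$. Given $\beta_n$, consider
\[
A_n=\{\pi(\gamma):\gamma\in T\cap\alpha,\ \beta_n\lhd\gamma,\ f(\gamma)=n\}\in M.
\]
If $w\in A_n$, then some $v<w$ is in $A_n$, and we let $\gamma_n\in M$ be a witness for $v$. Otherwise let $\gamma_n=\beta_n$. Choose $v'<w$ above both $\pi(\gamma_n)$ and $v_n$. By (ii), $\gamma_n$ has an immediate successor $\beta_{n+1}\in M\cap(\alpha_n,\alpha)$ with $\pi(\beta_{n+1})=v'$. Let $b$ be the downward closure of $\{\beta_n:n<\omega\}$. Then (a) and (b) are clear, and (c) holds for $n$ because of $\gamma_n$ if $w\in A_n$ and because of $\beta_n$ if not.

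So $\alpha\in T$, and $(b_\alpha,\pi(\alpha))$ seals $\alpha$. Apply (c) to $n=f(\alpha)$. The first alternative contradicts the choice of $f$. The second contradicts (i), as witnessed by $\gamma=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Let $\chi>|W|$ be a singular strong limit cardinal of cofinality $\omega_1$. Since $\RC$ implies the singular cardinal hypothesis \cite{Tod93}, we have $2^\chi=\chi^+$. By \cite{She10}, for any uncountable $\chi$ this equation implies $\diamondsuit(S)$ for every stationary $S\subseteq\chi^+$ consisting of ordinals whose cofinality differs from that of $\chi$. So Lemma \ref{big} applies with $\lambda=\chi^+$, and gives $T$ and $\pi$.

By $\RC$ there is a non-special $T'\subseteq T$ of size $\aleph_1$, which we may take to be downward closed. Replacing $T'$ by an initial segment, we may assume that $T'\subseteq\mu$ and that $T'\cap\nu$ is special for all $\nu<\mu$. Then $\mu$ has cofinality $\omega_1$. Let $\langle\mu_\xi:\xi<\omega_1\rangle$ be increasing, continuous and cofinal in $\mu$, and put
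\[
R=\{\xi<\omega_1:\mu_\xi\in T'\text{ and }\rho(\pi(\mu_\xi))=\xi\}.
\]
Transfer $\lhd$ and $\pi$ to $R$ along the map $\xi\mapsto\mu_\xi$. Then (1) holds by definition.

For (2), suppose $\xi<\eta$ is the limit of an increasing sequence of $\xi_k\lhd\eta$ in $R$. Since $b_{\mu_\eta}$ is closed it contains $\mu_\xi$, so $\mu_\xi\in T'$. The $\mu_{\xi_k}$ are cofinal in $b_{\mu_\xi}$, so $\rho(\pi(\mu_\xi))=\sup_k\xi_k=\xi$ by Lemma \ref{big}(2). Hence $\xi\in R$ and $\xi\lhd\eta$.

It remains to see that $R$ is non-special. Take a countable $M\prec H_\theta$ containing all of these objects, over which some $\alpha\in T'$ reflects. Let $\delta=M\cap\omega_1$. For $\xi<\delta$ the set
\[
\{\beta\in T':\beta<\mu_\xi\text{ or }\rho(\pi(\beta))<\xi\}
\]
is special and belongs to $M$. So it omits $\alpha$, and by reflection it omits some $\beta\lhd\alpha$. As $b_\alpha\subseteq M$, it follows that $b_\alpha$ is a cofinal subset of $\mu_\delta$ and that $\sup_{\beta\in b_\alpha}\rho(\pi(\beta))=\delta$. Since $b_\alpha$ is closed in $\alpha$, we get $\alpha=\mu_\delta$. Then Lemma \ref{big}(2) gives $\delta\in R$. Thus $\{\mu_\xi:\xi\in R\}$ is a set in $M$ containing $\alpha$, and so it is not special.
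\end{proof}

\section{Aronszajn Trees and Whitehead Groups}

In this section I prove Theorem \ref{main2} by applying Theorem \ref{thin} to two different trees. The first application uses the closure in clause (2) to fit $R$ inside a tree with countable levels.

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Let $W$ be the tree of closed bounded subsets of a stationary, co-stationary subset of $\omega_1$. It is non-special and has no uncountable chain \cite{Tod81}. Let $(R,\lhd)$ be given by Theorem \ref{thin} for the height function. It has no uncountable chain either.

Fix injections $e_\nu:\nu\to\omega$, for $\nu<\omega_1$, such that $e_\nu\rest\xi$ and $e_\xi$ differ in finitely many places whenever $\xi<\nu$. For $\eta\in R$ define $t_\eta:\eta\to\omega\cup\{*\}$ by
\[
t_\eta(\zeta)=
\begin{cases}
* & \text{if }\zeta\lhd\eta,\\
e_\nu(\zeta) & \text{otherwise, where }\nu\text{ is least with }\zeta<\nu\unlhd\eta.
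\end{cases}
\]
If $\xi\lhd\eta$ then $t_\xi=t_\eta\rest\xi$. So the tree $A=\{t_\eta\rest\xi:\eta\in R,\ \xi\le\eta\}$, ordered by inclusion, has height $\omega_1$ and is non-special.

To count level $\xi$ of $A$, consider $t_\eta\rest\xi$. If $\xi\unlhd\eta$ this is $t_\xi$. Otherwise, by closure, either $\eta$ has no predecessor below $\xi$ or it has a largest one $\zeta$. In the first case $t_\eta\rest\xi=e_\nu\rest\xi$ for some $\nu$. In the second it consists of $t_\zeta$, then $*$, then $e_\nu\rest(\zeta,\xi)$ for some $\nu$. There are only countably many possibilities for $\zeta$ and for $e_\nu\rest\xi$, so the level is countable.

Finally suppose $g:\omega_1\to\omega\cup\{*\}$ has all of its proper initial segments in $A$. The set $g^{-1}\{*\}$ is a chain of $R$, so it is bounded by some $\zeta<\omega_1$. On each interval $(\zeta,\xi)$ the function $g$ agrees with a single $e_\nu$. Hence $g$ maps $(\zeta,\omega_1)$ injectively into $\omega$, which is absurd. So $A$ is an Aronszajn tree.
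\end{proof}

It follows that $\RC$ contradicts the dee-complete forcing axiom studied in \cite[Chapter 4]{Swi}, which makes all Aronszajn trees special.

For the second application, recall that a \emph{ladder system} on a set $S$ of countable limit ordinals is a sequence $\langle\eta_\delta:\delta\in S\rangle$ where each $\eta_\delta:\omega\to\delta$ is increasing and cofinal. It has \emph{2-uniformization} if for all $c_\delta\in2^\omega$, $\delta\in S$, there is $h:\omega_1\to2$ such that for each $\delta\in S$ we have $h(\eta_\delta(n))=c_\delta(n)$ for all but finitely many $n$. A \emph{Whitehead group} is an abelian group $G$ with $\mathrm{Ext}(G,\mathbb Z)=0$.

\begin{fact}[Shelah, see {\cite[Theorem 12]{ES}}]\label{white}
If there is a non-free Whitehead group of size $\aleph_1$, then some ladder system on a stationary subset of $\omega_1$ has 2-uniformization.
\end{fact}

Fix a ladder system on a stationary set $S$. Say that $(\gamma,c)$ and $(\delta,d)$ in $S\times2^\omega$ \emph{conflict} if $c\ne d$ and $\eta_\gamma(n)=\eta_\delta(n)$, where $n$ is least with $c(n)\ne d(n)$. Let $W$ be the set of functions $w$ into $2^\omega$ such that $\dom(w)\subseteq S$ is closed and bounded in $\omega_1$ and any two distinct entries $(\gamma,w(\gamma))$ conflict. Ordered by end extension, $W$ is a tree. The map $\rho(w)=\max\dom(w)$, with $\rho(\emptyset)=0$, is a rank on it.

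\begin{lemma}\label{conflict}
The tree $W$ is non-special.
\end{lemma}

\begin{proof}
Suppose $f:W\to\omega$ is injective on chains. Take a countable $M\prec H_\theta$ containing $f$ and the ladder system, with $\delta=M\cap\omega_1\in S$. For $\sigma\in2^n$, say that $(\gamma,d)$ \emph{passes through} $\sigma$ if $d\rest n=\sigma$ and $\eta_\gamma\rest n=\eta_\delta\rest n$. For each $\sigma$ this relation is in $M$. The point is that any pair passing through $\sigma\cat0$ conflicts with any pair passing through $\sigma\cat1$.

Starting from $w_0=\sigma_0=\emptyset$, I build $w_0\le w_1\le\cdots$ in $W\cap M$ and $\sigma_0\subseteq\sigma_1\subseteq\cdots$ with $\sigma_n\in2^n$ so that
\[
(*)\qquad\text{every entry of }w_n\text{ conflicts with every pair passing through }\sigma_n.
\]
Let $E_n\in M$ be the set of proper extensions of $w_n$ in $W$ all of whose new entries pass through $\sigma_n\cat0$. There are three cases.

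\emph{Case I: $n=2k+1$.} By elementarity there is $\gamma\in S\cap M$ above $\rho(w_n)$ and $\eta_\delta(k)$ with $\eta_\gamma\rest(n+1)=\eta_\delta\rest(n+1)$. Obtain $w_{n+1}$ by adding an entry $(\gamma,d)\in M$ with $d\supseteq\sigma_n\cat0$. By $(*)$ we have $w_{n+1}\in E_n$. Let $\sigma_{n+1}=\sigma_n\cat1$.

\emph{Case II: $n=2k$ and $f$ takes the value $k$ on $E_n$.} Choose $w_{n+1}\in E_n\cap M$ with $f(w_{n+1})=k$, and let $\sigma_{n+1}=\sigma_n\cat1$.

\emph{Case III: $n=2k$ and $f$ does not take the value $k$ on $E_n$.} Let $w_{n+1}=w_n$ and $\sigma_{n+1}=\sigma_n\cat0$.

Each case preserves $(*)$. Let $c=\bigcup_n\sigma_n$ and $t=\bigcup_nw_n\cup\{(\delta,c)\}$. By Case I the domain of $t$ is closed. The entry $(\delta,c)$ passes through every $\sigma_n$, so it conflicts with all the other entries. Thus $t\in W$.

Let $k=f(t)$ and $n=2k$. In Case II, $w_{n+1}<t$ and $f(w_{n+1})=f(t)$, a contradiction. In Case III, every entry of $t$ outside $w_n$ passes through $\sigma_{n+1}=\sigma_n\cat0$. So $t\in E_n$, which is again a contradiction.
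\end{proof}

\begin{theorem}\label{nounif}
Under $\RC$, no ladder system on a stationary subset of $\omega_1$ has 2-uniformization.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thin} to the tree $W$ and rank $\rho$ above. Discarding $0$ from $R$ if necessary, we have $\max\dom(\pi(\xi))=\xi$ for all $\xi\in R$, and in particular $R\subseteq S$. Let $c_\xi=\pi(\xi)(\xi)$ for $\xi\in R$, and let $c_\xi$ be arbitrary for the other $\xi\in S$. If $\xi\lhd\zeta$, then $(\xi,c_\xi)$ and $(\zeta,c_\zeta)$ are entries of $\pi(\zeta)$, so they conflict.

Suppose $h$ uniformizes this coloring, say $h(\eta_\xi(n))=c_\xi(n)$ for all $n\ge k_\xi$. As $R$ is non-special, there are $\xi\lhd\zeta$ with $k_\xi=k_\zeta=k$ and $c_\xi\rest k=c_\zeta\rest k$. The first $n$ with $c_\xi(n)\ne c_\zeta(n)$ is then at least $k$, and $\eta_\xi(n)=\eta_\zeta(n)$. Hence $c_\xi(n)=h(\eta_\xi(n))=c_\zeta(n)$, a contradiction.
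\end{proof}

Theorem \ref{main2}(2) now follows from Theorem \ref{nounif} and Fact \ref{white}. In particular it applies to the random model of \cite{Hon26}, in which the status of Whitehead's problem was left open.

\section{Open Questions}

The argument of the last section is specific to groups of size $\aleph_1$.

\begin{question}
Does $\RC$ imply that Whitehead groups of every size are free?
\end{question}

The consistency of $\RC$ needs only a strongly compact cardinal, whereas Theorem \ref{model} uses a Laver function.

\begin{question}
Is $\RC+\PID$ consistent relative to a strongly compact cardinal?
\end{question}

Finally, Theorems \ref{main1} and \ref{main2} put the structure theory of Aronszajn trees on both sides of the line, which suggests the following.

\begin{question}
Is $\RC$ consistent with the statement that every Aronszajn line contains a Countryman line?
\end{question}

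\end{document}
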